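\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\Ga}{\mathcal{G}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\proof}{\noindent{\bf Proof:}\ }
\newcommand{\cqfd}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Exact Convergence Rates for Sequential Quasi-Monte Carlo Particle Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the order of the mean square error of sequential quasi-Monte
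Carlo, and of Array-RQMC with Hilbert sorting, when they are driven by scrambled
nets in base two. For smooth nondegenerate models on the $d$-dimensional cube,
this order is $N^{-1-2/d}$ if $d\geq2$ and $N^{-3}\log N$ if $d=1$. The first
rate is also exact for models on $\RR^d$ with Gaussian noise when $d\geq3$.
On the cube, a mixing condition makes the upper bounds uniform in time, with
sub-Gaussian tails when $d\geq3$. We also show that the central limit theorem
can fail in every dimension $d\geq2$. The proofs combine the semigroup
perturbation analysis of mean field particle models with a Haar expansion of
the local sampling errors.
\end{abstract}

\section{Introduction}

\subsection{Sequential Quasi-Monte Carlo Particle Models}

Consider a state space $E\subset\RR^d$, a probability measure $\eta_0$ on $E$,
Markov transitions $M_n$ and potential functions $G_n:E\to(0,1]$. The associated
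Feynman-Kac measures are
$$
\gamma_n=\eta_0Q_1\cdots Q_n,\qquad \eta_n=\gamma_n/\gamma_n(1),
\qquad\text{where}\quad Q_n(x,dy)=G_{n-1}(x)M_n(x,dy).
$$
The normalized measures solve the nonlinear equation
$$
\eta_n=\Phi_n(\eta_{n-1}):=\Psi_{n-1}(\eta_{n-1})M_n,\qquad
\Psi_n(\eta)(dx):=G_n(x)\,\eta(dx)/\eta(G_n).
$$
In filtering, $\eta_n$ is the law of a signal given the past observations, and
$\gamma_n(1)$ is, up to a known factor, the likelihood of these observations.

We assume that the model is simulated from a uniform variable $v$ on $[0,1)^r$:
the measures $\eta_0$ and $M_n(x,\cdot)$ are the laws of $\Gamma_0(q(v))$ and
$\Gamma_n(x,q(v))$, where the quantile function $q$ acts on each coordinate.
An ordinary particle filter feeds these maps with independent variables. The
sequential quasi-Monte Carlo algorithm (SQMC) of Gerber and Chopin~\cite{gc}
uses two other ingredients.

The first one is a scrambled net. Let $N=2^m$ with $m>t$. A family of $N$ points
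of $[0,1)^{r+1}$ is a $(t,m,r+1)$-net if every product of dyadic intervals of
volume $2^{t-m}$ contains exactly $2^t$ of them. The integer $t$ is fixed
throughout. The first $2^m$ Sobol' points are the usual example~\cite{dp}.
Owen's scrambling attaches to each coordinate independent fair bits $e_w$,
indexed by the finite binary words, and replaces the $l$-th binary digit $a_l$
of that coordinate by $a_l+e_{a_1\ldots a_{l-1}}$ modulo $2$. Each scrambled
point is uniform, and the scrambled family is almost surely a net with the same
parameters~\cite{owen1}.

The second one is the Hilbert order on $[0,1]^d$. We only use the following
property of this total order: for every $l$, each of the $2^{dl}$ cubes of the
dyadic partition of side $2^{-l}$ is an order interval, and consecutive cubes
touch. The order is carried to $E$ by an injection $\psi:E\to[0,1]^d$.

Let $(u^i_n,v^i_n)_{1\leq i\leq N}$, $n\geq0$, be independently scrambled nets,
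with $u^i_n\in[0,1)$ and $v^i_n\in[0,1)^r$. The particle model starts from
$\xi^i_0=\Gamma_0(q(v_0^i))$. Given generation $n-1$, let $X_n:[0,1)\to E$ be
the step function which runs through the particles $\xi^i_{n-1}$ in the Hilbert
order, and stays at each of them on an interval of length proportional to
$G_{n-1}(\xi^i_{n-1})$. We then set
\begin{equation}\label{sqmc}
\xi^i_n=\Gamma_n\big(X_n(u^i_n),q(v^i_n)\big),\qquad
\eta^N_n=\frac1N\sum_{i=1}^N\delta_{\xi^i_n},\qquad
\gamma^N_n=\eta^N_n\prod_{0\leq p<n}\eta^N_p(G_p).
\end{equation}
When $G_n=1$, this is the Array-RQMC method of L'Ecuyer, L\'ecot and
Tuffin~\cite{llt} with the Hilbert sort.

Both methods can be far more accurate than Monte Carlo in
experiments~\cite{gc,lmlt}, but their rate of convergence has remained an open
problem. Gerber and Chopin~\cite{gc} proved that the mean square error is
$o(1/N)$. For one-dimensional chains with stratified points, a variance bound
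$O(N^{-3/2})$ is given in~\cite{llt} under monotonicity and bounded variation
conditions. The selection step alone is better understood. Stratified sampling
along the Hilbert curve was analyzed by He and Owen~\cite{ho}. For Hilbert
sorted resampling, Gerber, Chopin and Whiteley~\cite{gcw} obtained the variance
bound $O(N^{-1-1/d})$, which Li, Wang, Deng and Liu~\cite{lwdl} improved to
$O(N^{-1-2/d})$ for $d\geq2$. For the full algorithm with $d\geq 2$, the best
rate we know of is $O(N^{-1-4/(d(d+4))})$, proved in~\cite{lwdl} for a specially
designed point set. The long time behavior of SQMC in a scalar linear Gaussian
model is studied in~\cite{gerber}. A perturbation theory covering stratified and
residual resampling was recently developed in~\cite{dmg}.

In the present article we find the exact rate for smooth models, for every
scrambled net in base two. We follow the method used by Del Moral, Hu and
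Wu~\cite{dhw} for moderate deviations of mean field particle models; see
also~\cite{fk,dmgui}. It writes the global error as a sum of local sampling
errors transported by the semigroup of the limiting flow, plus a second order
remainder. In~\cite{dhw} the particles are conditionally independent. The
decomposition itself only needs the local errors to be conditionally centered,
and this remains true for (\ref{sqmc}). Since the first order terms are
orthogonal, it transfers lower bounds as well as upper bounds.

The local errors are quadrature errors for integrands that are discontinuous in
$u$ and depend on the previous generation. We study them with Owen's Haar
analysis of scrambled nets~\cite{owen1,owen2,owen3}. In the variable $u$, we sum
the increments of the sorted population along the Hilbert curve, as is done for
resampling in~\cite{gcw,lwdl}.

\subsection{Outline of the paper}

Section~\ref{secmain} contains the assumptions and four theorems: the upper
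bounds, the matching lower bounds, the time uniform estimates, and the failure
of asymptotic normality. They are proved in this order in
Sections~\ref{secup}--\ref{secng}. Three technical lemmas on Haar expansions are
proved in the two Appendices.

\subsection{Some notation}

We write $Q_{p,n}=Q_{p+1}\cdots Q_n$ and
$\Phi_{p,n}=\Phi_n\circ\cdots\circ\Phi_{p+1}$; both are the identity when $p=n$.
The $\sigma$-field $\Fa_p$ is generated by the scrambling bits up to time $p$,
and is trivial for $p<0$. We denote by $\Ca$ the space of functions on $E$ with
bounded continuous derivatives of orders $0,\ldots,r+2$, and by
$\|\cdot\|_\Ca$ its usual norm. The symbol $\|\cdot\|$ is the $\LL_2$ norm on a
unit cube, for scalar or Hilbert space valued functions. The positive constants
$c,C$ may change from line to line. They never depend on $N$ or on the levels
introduced next.

For functions on $[0,1)$, let $P_j$ be the averaging operator over the dyadic
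intervals of length $2^{-j}$. Set $\Delta_0=P_0$ and $\Delta_j=P_j-P_{j-1}$. For
a multi-index $k$, called a level, put $|k|=\sum_ik_i$ and
$\Delta_k=\bigotimes_i\Delta_{k_i}$. These are mutually orthogonal projections
which sum to the identity.

A box of level $k$ is a product $B=\prod_iJ_i$, where $J_i$ is a dyadic interval
of length $2^{1-k_i}$ if $k_i\geq1$, and $J_i=[0,1)$ otherwise. Let $h_J$ equal
$1$ on the left half of $J$, $-1$ on its right half, and $0$ elsewhere. The
functions $h_B=\bigotimes_{i:k_i\geq1}h_{J_i}$ form an orthogonal basis of the
range of $\Delta_k$. For functions of $(u,v)$, a superscript shows the variable
on which an operator acts, so that $\Delta_{(j,k)}=\Delta^u_j\Delta^v_k$.

\section{Statement of the results and a first order error analysis}\label{secmain}

\subsection{Regularity conditions}

We work with two classes of models. In a {\em compact model}, $E=[0,1]^d$, and
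$q$ and $\psi$ are identity maps. In a {\em Gaussian model}, $E=\RR^d$, $q$ is
the standard normal quantile function, and $\psi(x)=(1/(1+e^{-x_i}))_{i\leq d}$.
The word Gaussian only refers to the driving noise. We use the following
conditions.

\begin{description}
\item[(H1)] Each $G_n$ belongs to $\Ca$, and each map $\Gamma_n$ has bounded
continuous derivatives of orders $1,\ldots,r+2$.
\item[(H2)] There are continuous positive functions $\pi_n$ such that
$\eta_0(dy)\geq\pi_0(y)dy$ and $M_n(x,dy)\geq\pi_n(x,y)dy$.
\item[(H3)] The model is compact, (H1) holds with bounds uniform in $n$, and
(H2) holds with equalities. For some $\epsilon\in(0,1)$ and all $n$, we have
$G_n\geq\epsilon$ and $\epsilon\leq\pi_n\leq1/\epsilon$. Moreover
$\sup_{n\geq1,y}\|\pi_n(\cdot,y)\|_\Ca<\infty$.
\end{description}

We call a model {\em regular} if it satisfies (H1) and falls in one of three
cases:
\begin{description}
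\item[(A)] it is compact and $d\geq2$;
\item[(B)] it is compact, $d=r=1$, and (H2) holds;
\item[(C)] it is Gaussian and $d\geq3$.
\end{description}

For instance, take a nondegenerate Gaussian initial law and
$\Gamma_n(x,z)=Ax+\Sigma z$, with invertible $d\times d$ matrices $A$ and
$\Sigma$. Then (H1) and (H2) hold for all potentials in $\Ca$. This includes
linear Gaussian observations, and stochastic volatility likelihoods with nonzero
observations.

\subsection{The main results}

\begin{defi}
The local sampling errors are the random signed measures
$$
V^N_p=\eta^N_p-\nu^N_p,\qquad\text{where}\quad\nu^N_0=\eta_0\quad\text{and}\quad
\nu^N_p=\Phi_p(\eta^N_{p-1})\ \text{ for }p\geq1.
$$
\end{defi}

The image of Lebesgue measure under $X_p$ is $\Psi_{p-1}(\eta^N_{p-1})$, and each
scrambled point is uniform. Hence $\EE(V^N_p(f)\,|\,\Fa_{p-1})=0$. Telescoping
the sequence $\gamma^N_p(Q_{p,n}f)$ gives
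$$
\gamma^N_n(f)-\gamma_n(f)=\sum_{p=0}^n\gamma^N_p(1)\,V^N_p(Q_{p,n}f).
$$
The factor $\gamma^N_p(1)\leq1$ is $\Fa_{p-1}$-measurable. So $\gamma^N_n$ is
unbiased, and
\begin{equation}\label{orth}
\EE\big([\gamma^N_n-\gamma_n](f)^2\big)
=\sum_{p=0}^n\EE\big(\gamma^N_p(1)^2\,V^N_p(Q_{p,n}f)^2\big).
\end{equation}
Our results are expressed in terms of
$$
\rho_N=N^{-1-2/d}\quad\text{if }d\geq2,\qquad\qquad
\rho_N=N^{-3}\log N\quad\text{if }d=1.
$$

\begin{theo}\label{thup}
For a regular model, every $n\geq0$ and every $f\in\Ca$, there is a constant $C$
such that
$$
\EE\big([\gamma^N_n-\gamma_n](f)^2\big)+\EE\big([\eta^N_n-\eta_n](f)^2\big)
\leq C\rho_N .
$$
\end{theo}

\begin{defi}
A function $f\in\Ca$ is nondegenerate at time $n$ if, for some $1\leq p\leq n$,
the function $(x,z)\mapsto(Q_{p,n}f)(\Gamma_p(x,z))$ is not the sum of a function
of $x$ and a function of $z$.
\end{defi}

\begin{theo}\label{thlow}
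Consider a regular model satisfying (H2). If $f$ is nondegenerate at time $n$,
then there is $c>0$ such that, for all large $N$,
$$
\EE\big([\gamma^N_n-\gamma_n](f)^2\big)\geq c\rho_N .
$$
If $f-\eta_n(f)$ is nondegenerate at time $n$, the same bound holds for
$\EE([\eta^N_n-\eta_n](f)^2)$.
\end{theo}

The lower bound thus holds for each fixed model, test function and sequence of
nets. In the linear example above, $f(Ax+\Sigma z)$ is additive only when $f$ is
affine. For $d\geq3$ and $n\geq 1$, the mean square error of the filter is
therefore of exact order $N^{-1-2/d}$ for every nonconstant $f\in\Ca$.

The smoothness in (H1) is stronger than the Lipschitz regularity used
in~\cite{lwdl}. The first part of the next proposition improves their exponent
for Lipschitz data too: for $r=d$ it gives $1/d$ in place of $4/(d(d+4))$.

\begin{prop}\label{proplip}
(i) For a compact model with $d\geq2$ in which $\Gamma_n$, $G_n$ and $f$ are only
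Lipschitz, the bound of Theorem~\ref{thup} holds with $N^{-1-2/(d+r)}$ in place
of $\rho_N$.

(ii) For a Gaussian model with $d\leq2$ satisfying (H1), it holds with
$N^{-2+\delta}$ in place of $\rho_N$, for every $\delta>0$.
\end{prop}

We do not claim that these two rates are exact. We now turn to long horizons.

\begin{theo}\label{thunif}
For a regular model satisfying (H3), there are constants $c,C$, independent of
$n$, such that for all $f$ with $\|f\|_\Ca\leq1$,
\begin{equation}\label{unif1}
\EE\big([\eta^N_n-\eta_n](f)^2\big)\leq C\rho_N,\qquad
\big|\EE(\eta^N_n(f))-\eta_n(f)\big|\leq C\rho_N ,
\end{equation}
and
\begin{equation}\label{unif2}
\EE\big([\gamma^N_n(1)/\gamma_n(1)-1]^2\big)\leq(1+C\rho_N)^n-1 .
\end{equation}
If $d\geq3$, then also, for all $y\geq0$,
\begin{equation}\label{unif3}
\PP\big(|[\eta^N_n-\eta_n](f)|\geq y\,N^{-1/2-1/d}\big)\leq2e^{-cy^2}.
\end{equation}
\end{theo}

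By (\ref{unif2}), a number of particles of order $n^{d/(d+2)}$, or
$(n\log n)^{1/3}$ when $d=1$, keeps the relative variance of the likelihood
bounded. The corresponding estimate for ordinary particle filters requires $N$
of order $n$~\cite{cdg}.

Ordinary particle filters are asymptotically normal~\cite{fk}. So is the
quadrature of a smooth function by scrambled nets with $t=0$~\cite{loh}. One
might therefore expect a central limit theorem for SQMC, and our last result
shows that there is none in general. Recall that a net is digital if the first
$m$ digits of each coordinate are linear forms, modulo $2$, in the $m$ binary
digits of the index of the point. The first two coordinates of the Sobol' points
form a digital $(0,m,2)$-net~\cite{dp}.

\begin{theo}\label{thng}
Let $d=r\geq2$. Suppose that for every $m$, before scrambling, the coordinates
$(u,v_1)$ form a digital $(0,m,2)$-net. Then there are a regular model satisfying
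(H3) and a function $f\in\Ca$ such that, along a subsequence,
$$
\rho_N^{-1/2}\,[\eta^N_1-\eta_1](f)\longrightarrow\sqrt\Lambda\,Z
\quad\text{in law}.
$$
Here $Z$ is standard normal, and $\Lambda\geq0$ is independent of $Z$ and not
almost surely constant. In particular, no affine normalization of $\eta^N_1(f)$
converges to the standard normal law.
\end{theo}

\section{Variance estimates}\label{secup}

\subsection{Preliminary lemmas}

For a scrambled net $(u^i,v^i)_{i\leq N}$ and $F\in\LL_2([0,1)^{r+1})$, let
$$
I_N(F)=\frac1N\sum_{i=1}^NF(u^i,v^i)-\int F
$$
be the quadrature error. With the net of time $p$, we have
\begin{equation}\label{VI}
V^N_p(f)=I_N(F),\qquad F(u,v)=g(X_p(u),v),\qquad g(x,v)=f(\Gamma_p(x,q(v))).
\end{equation}
For $p=0$ the function $g$ does not depend on $x$, and we take $X_0$ constant.

The first lemma is due to Owen~\cite{owen1,owen3}, with a larger constant;
see~\cite{po} for this constant in the digital case. The second one says that the
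coefficients $\lambda_k$ cannot all be small beyond the critical level. Both are
proved in Appendix A.

\begin{lem}\label{lemowen}
For every $F\in\LL_2$,
$$
\EE(I_N(F)^2)=\frac1N\sum_{k\neq0}\lambda_k\|\Delta_kF\|^2,\qquad
\lambda_k=\frac1N\,\EE\sum_{B\text{ of level }k}\Big(\sum_ih_B(u^i,v^i)\Big)^2 .
$$
Moreover $\lambda_k=0$ if $|k|\leq m-t$, and $\lambda_k\leq\kappa:=2^{t+r}$ for
all $k\neq0$.
\end{lem}

\begin{lem}\label{lemgain}
Let $S\subset\{1,\ldots,r\}$ be nonempty, with indicator vector $1_S$. Let
$A,A'$ be sets of $L:=2^{t+2}r$ positive integers each, with
$\min A+\min A'\geq m+2$. Then $\lambda_{(j,l1_S)}\geq1/2$ for some
$(j,l)\in A\times A'$.
\end{lem}

Lemma~\ref{lemowen} and Chebyshev's inequality give, for every Borel set $D$,
\begin{equation}\label{cheb}
\PP\big(\eta^N_p(D)\leq\nu^N_p(D)/2\ \big|\ \Fa_{p-1}\big)
\leq\frac{4\kappa}{N\nu^N_p(D)} .
\end{equation}

Set $\alpha=1$ for compact models and $\alpha=1/2$ for Gaussian models. The next
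lemma is proved in Appendix B.

\begin{lem}\label{lemsmooth}
Assume (H1). Let $f\in\Ca$, let $g$ be as in (\ref{VI}), and put
$H_k(x)=\Delta^v_kg(x,\cdot)$ for $k\in\NN^r$. Then
$$
\|H_k(x)\|\leq C\|f\|_\Ca2^{-\alpha|k|},\qquad
\|H_k(x)-H_k(x')\|\leq C\|f\|_\Ca2^{-\alpha|k|}\,|x-x'| .
$$
For compact models, these bounds also hold in the supremum norm.
\end{lem}

\subsection{Oscillations of the sorted population}

For $j\geq0$, put $\omega_{p,j}=\|X_p-P_jX_p\|^2$. In this subsection, $J$ runs
over the dyadic intervals of length $2^{-j}$. Any Hilbert space valued function
$Y$ satisfies
$$
\|Y-P_jY\|^2=\sum_J\frac1{2|J|}\iint_{J\times J}|Y(u)-Y(u')|^2\,du\,du' .
$$
Therefore, for any Lipschitz map $H$ from $E$ into a Hilbert space,
\begin{equation}\label{lip}
\sum_{i>j}\|\Delta_i(H\circ X_p)\|^2=\|(I-P_j)(H\circ X_p)\|^2
\leq\Lip(H)^2\,\omega_{p,j}.
\end{equation}

\begin{lem}\label{lemosc}
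Let $p\geq1$ and $j\geq0$.

(a) For a compact model with $d\geq2$,
$$\omega_{p,j}\leq2^{-j}\sum_J(\diam X_p(J))^2\leq C4^{-j/d},$$
where $C$ depends only on $d$.

(b) In case (B),
$\EE(\omega_{p,j}\,|\,\Fa_{p-2})\leq C4^{-j}\big(1+(j+1)2^{j-m}\big)$. Under
(H3), the constant does not depend on $p$.

(c) For a Gaussian model satisfying (H1), and any $a>2$ with $a\geq d$,
$$\EE\big(\gamma^N_p(1)^2\,\omega_{p,j}\big)\leq C4^{-j/a}.$$
\end{lem}

\proof
Let $\chi(y)$ be the volume of the set of points preceding $y$ in the Hilbert
order. If $|\chi(y)-\chi(y')|<2^{-dl}$, then $y$ and $y'$ lie in equal or
consecutive cubes of side $2^{-l}$. Hence $|y-y'|^d\leq C|\chi(y)-\chi(y')|$.
Since $\chi\circ\psi\circ X_p$ is nondecreasing with values in $[0,1]$, we get
\begin{equation}\label{dvar}
\sum_J\big(\diam\psi(X_p(J))\big)^d\leq C .
\end{equation}
Part (a) follows by Jensen's inequality.

In case (B), $X_p$ is nondecreasing, $G_{p-1}\geq c$, and
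$\nu^N_{p-1}(dy)\geq c\,dy$. If an open interval $(x,y)$ lies in the convex hull
of $X_p(J)$, its preimage under $X_p$ lies in $J$. Its mass under
$\Psi_{p-1}(\eta^N_{p-1})$ is then at most $2^{-j}$. The hulls have disjoint
interiors, so
$$
\sum_J(\diam X_p(J))^2\leq2\iint_{0<x<y<1}
1\big\{\eta^N_{p-1}((x,y))\leq2^{-j}/c\big\}\,dx\,dy .
$$
If $y-x\geq2^{1-j}/c^2$, the event in the integral has conditional probability
at most $C/(N(y-x))$, by (\ref{cheb}). The conditional mean of the right side is
thus at most $C2^{-j}+C(j+1)/N$. Multiplying by $2^{-j}$ gives (b).

For (c), the logistic map satisfies
$|x-x'|\leq4(e^{|x|}+e^{|x'|})|\psi(x)-\psi(x')|$. Let
$\delta(u)=\diam\psi(X_p(J))$ for $u\in J$. This function is bounded, so
(\ref{dvar}) gives $\int\delta^a\leq C2^{-j}$. Put $\beta=2a/(a-2)$. By
H\"older's inequality, and since $e^{\beta|x|}\geq1$,
$$
\omega_{p,j}\leq C\int_0^1e^{2|X_p(u)|}\delta(u)^2\,du
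\leq C4^{-j/a}\,\Psi_{p-1}(\eta^N_{p-1})(e^{\beta|\cdot|}).
$$
Now
$\gamma^N_p(1)^2\,\Psi_{p-1}(\eta^N_{p-1})(e^{\beta|\cdot|})
\leq\gamma^N_{p-1}(e^{\beta|\cdot|})$, whose mean is
$\gamma_{p-1}(e^{\beta|\cdot|})$. This is finite because, by (H1), the Markov
chain at time $p-1$ is a Lipschitz function of a Gaussian vector.
\cqfd

\subsection{Local sampling errors}

\begin{prop}\label{proploc}
For a regular model, there are $\Fa_{p-1}$-measurable variables $R_p$ such that
every $\Fa_{p-1}$-measurable function $f\in\Ca$ satisfies
$$
\EE\big(V^N_p(f)^2\,\big|\,\Fa_{p-1}\big)\leq\|f\|_\Ca^2\,R_p,
\qquad\text{and}\qquad\EE\big(\gamma^N_p(1)^2R_p\big)\leq C\rho_N .
$$
Under (H3), we have $\EE(R_p\,|\,\Fa_{p-2})\leq C\rho_N$ uniformly in $p$.
\end{prop}

\proof
Apply Lemma~\ref{lemowen} to (\ref{VI}). For a given level $k$ in $v$, only the
levels $j>m-t-|k|$ in $u$ contribute. Since $\Delta^v_kF=H_k\circ X_p$,
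Lemma~\ref{lemsmooth} and (\ref{lip}) give
$$
\sum_{j>m-t-|k|}\|\Delta_{(j,k)}F\|^2
\leq C\|f\|^2_\Ca\,4^{-\alpha|k|}\,\omega_{p,m-t-|k|},
$$
with the convention $\omega_{p,j}=1$ for $j<0$. We may therefore take
\begin{equation}\label{R}
R_p=\frac CN\sum_{l\geq0}(l+1)^{r-1}\,4^{-\alpha l}\,\omega_{p,m-t-l}.
\end{equation}
Note that $\omega_{0,j}=0$ for $j\geq0$. For $p\geq1$ we insert
Lemma~\ref{lemosc}, with $a=d$ in case (C). In cases (A) and (C), this gives the
bound
$$
CN^{-1-2/d}\sum_{l\geq0}(l+1)^{r-1}4^{-(\alpha-1/d)l},
$$
and the series converges because $\alpha>1/d$. In case (B), it gives
$$
CN^{-3}\Big(1+\sum_{j=0}^{m-t}\big(1+(j+1)2^{j-m}\big)\Big)\leq CmN^{-3}.
$$
Under (H3), none of these constants depends on $p$.
\cqfd

\subsection{Proof of Theorem \ref{thup} and Proposition \ref{proplip}}

By (H1), $Q_{p,n}f\in\Ca$. The bound for $\gamma^N_n$ follows from (\ref{orth})
and Proposition~\ref{proploc}. With $\tilde f=f-\eta_n(f)$, we have
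\begin{equation}\label{ratio}
[\eta^N_n-\eta_n](f)=[\gamma^N_n-\gamma_n](\tilde f)\,/\,\gamma^N_n(1).
\end{equation}
On the event $\gamma^N_n(1)\geq\gamma_n(1)/2$, we use the bound for the numerator.
The complementary event has probability at most $C\rho_N$ by Chebyshev's
inequality, and the error is always at most $\osc(f)$. This proves
Theorem~\ref{thup}.

For Proposition~\ref{proplip}, only the local estimate changes. In part (ii), we
use Lemma~\ref{lemosc}(c) in (\ref{R}) with any $a>2$, and obtain $CN^{-1-2/a}$.
In part (i), the functions $Q_{p,n}f$ are Lipschitz, and so are the corresponding
functions $g$ in (\ref{VI}). Let $l=\lfloor(m-t)/(d+r)\rfloor$. Let $F^\circ$ be
obtained from $F$ by applying $P_{dl}$ in $u$ and $P_l$ in each coordinate of $v$.
The net integrates $F^\circ$ exactly, so
$$
\EE\big(I_N(F)^2\,|\,\Fa_{p-1}\big)\leq\frac\kappa N\|F-F^\circ\|^2
\leq\frac CN\big(\omega_{p,dl}+4^{-l}\big)\leq CN^{-1-2/(d+r)} .
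$$
\cqfd

\section{Lower bounds}\label{seclow}

In this section the model is regular and satisfies (H2). We fix $p\geq1$ and
write $X=X_p$. For a random function $Y$, we use the norm suggested by
(\ref{orth}),
$$
\|Y\|_*^2=\EE\big(\gamma^N_p(1)^2\,\|Y\|^2\big).
$$

\subsection{Roughness of the sorted population}

\begin{lem}\label{lemrough}
Let $H$ be a nonconstant Lipschitz map of class $C^1$ from $E$ into a Hilbert
space. There are $c_0>0$ and an integer $K$ with the following property. Put
$m_*=m-K$ if $d\geq2$, and $m_*=m/2$ if $d=1$. For all large $m$, any $K$
consecutive integers in $[1,m_*]$ include a level $j$ such that
\begin{equation}\label{rough}
\|\Delta_j(H\circ X)\|_*^2\geq c_0\,4^{-j/d}.
\end{equation}
\end{lem}

\proof
Let $T_j=\|(I-P_j)(H\circ X)\|_*^2$. By (\ref{lip}) and Lemma~\ref{lemosc}, we
have $T_j\leq C4^{-j/d}$, for all $j$ if $d\geq2$, and for $j\leq m/2$ if $d=1$.
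We will show that, for some $K_0$ and all large $m$,
\begin{equation}\label{Tlow}
T_j\geq c\,4^{-j/d}\qquad(0\leq j\leq m-K_0).
\end{equation}
For $K\geq K_0$ large enough and $j+K\leq m_*$, it follows that
$T_j-T_{j+K}\geq(c/2)4^{-j/d}$. The left side is the sum of
$\|\Delta_i(H\circ X)\|_*^2$ over $j<i\leq j+K$, which proves the lemma.

To prove (\ref{Tlow}), we identify $E$ with its image under $\psi$. Choose a unit
vector $e$ such that $h=\langle H,e\rangle$ is not constant. Then choose a dyadic
cube $U$, with closure in $(0,1)^d$, on which one partial derivative of $h$ stays
away from zero. On $U$, the function $h$ is Lipschitz and $G_{p-1}\geq c$.

We claim that, with probability tending to one,
\begin{equation}\label{typical}
\gamma^N_p(1)\geq c\qquad\text{and}\qquad\nu^N_{p-1}(dy)\geq c\,dy\ \text{ on }U .
\end{equation}
The first inequality follows from Theorem~\ref{thup}. The second one is immediate
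from (H2) if $p=1$. If $p\geq2$, take a smooth compactly supported function
$0\leq\zeta\leq1$ with $\eta_{p-2}(G_{p-2}\zeta)>0$. By (H2), we have
$\nu^N_{p-1}(dy)\geq c\,\eta^N_{p-2}(G_{p-2}\zeta)\,dy$ on $U$, and
Theorem~\ref{thup} applies again.

Divide $U$ into dyadic cubes $D$ of side $\delta$, so that their number lies in
$[2^{j+2},2^{j+2+d})$. Then $\delta$ is of order $2^{-j/d}$. Each $D$ contains two
cubes $D',D''$ of side $c\delta$ such that
$$
|h(y')-h(y'')|\geq c\delta\qquad(y'\in D',\ y''\in D'').
$$
Indeed, it suffices to take small enough cubes which are translates by $\delta/2$
in the direction of the chosen derivative. Call $D$ occupied if (\ref{typical})
holds and each of $D',D''$ has $\eta^N_{p-1}$-mass at least half of its
$\nu^N_{p-1}$-mass. The second event in (\ref{typical}) belongs to $\Fa_{p-2}$.
So by (\ref{cheb}), $D$ is occupied with probability at least
$1-o(1)-C2^{j-m}$. This is at least $3/4$ when $j\leq m-K_0$ and $K_0$, $m$ are
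large.

Since $D$ is an order interval, $X^{-1}(D)$ is an interval of $[0,1)$. These
intervals are disjoint, so at most $2^j$ of them meet two dyadic intervals of
length $2^{-j}$. This excludes at most a quarter of the cubes. For any other
cube, $P_j(h\circ X)$ is constant on $X^{-1}(D)$. If this cube is occupied, then
$X^{-1}(D')$ and $X^{-1}(D'')$ have measure at least $c\delta^d$, and therefore
$$
\gamma^N_p(1)^2\int_{X^{-1}(D)}|(I-P_j)(h\circ X)|^2\geq c\,\delta^{d+2}.
$$
In expectation, this applies to at least half of the cubes. Summing over them
gives $T_j\geq c\delta^2$, which is (\ref{Tlow}).
\cqfd

\subsection{Proof of Theorem \ref{thlow}}

By (\ref{ratio}) and $\gamma^N_n(1)\leq1$, the second assertion follows from the
first. Choose $p$ such that $g(x,v)=(Q_{p,n}f)(\Gamma_p(x,q(v)))$ is not additive,
and let $F(u,v)=g(X(u),v)$. By (\ref{orth}) and Lemma~\ref{lemowen},
\begin{equation}\label{lowsum}
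\EE\big([\gamma^N_n-\gamma_n](f)^2\big)
\geq\frac1N\sum_{(j,k)\neq0}\lambda_{(j,k)}\|\Delta_{(j,k)}F\|_*^2 .
\end{equation}

For a nonempty set $S\subset\{1,\ldots,r\}$, let $\varphi_S(x,v_S)$ be obtained
by integrating $g$ over the coordinates of $v$ outside $S$, and differentiating
once in each coordinate of $S$. Suppose that no $\varphi_S$ depends on $x$. Then,
by formula (\ref{tent}) in Appendix B, no $\Delta^v_kg$ with $k\neq0$ depends on
$x$, and $g$ is additive. Hence there are a set $S$ and a dyadic cube $U_0$, with
closure in $(0,1)^S$, such that
$$
H(x)=\varphi_S(x,\cdot)\in\LL_2(U_0)
$$
is not constant. Since $q$ is smooth on $(0,1)$, this map is Lipschitz and of
class $C^1$.

For large $l$, formula (\ref{tent}) shows that for $v_S\in U_0$,
$$
\Delta^v_{l1_S}g(x,\cdot)=\pm\,2^{-(l+1)|S|}H^{(l)}(x).
$$
The sign depends only on $v$, and $H^{(l)}(x)$ is obtained from $H(x)$ by taking
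weighted averages over the dyadic cubes of side $2^{1-l}$. The derivatives
$\nabla_x\nabla_v\varphi_S$ have order at most $r+2$, so they are bounded on
$E\times U_0$. It follows that $\Lip(H^{(l)}-H)\leq C2^{-l}$. Let $j\leq m_*$
satisfy (\ref{rough}). By (\ref{lip}) and Lemma~\ref{lemosc},
\begin{equation}\label{mixlow}
\|\Delta_{(j,l1_S)}F\|_*
\geq2^{-(l+1)|S|}\big(\sqrt{c_0}-C2^{-l}\big)2^{-j/d}
\geq c\,2^{-l|S|}\,2^{-j/d}
\end{equation}
as soon as $l\geq l_0$, where $l_0$ does not depend on $m$.

Now let $i\geq0$ be an integer with $i+LK\leq m_*$ and $m-i\geq l_0$. By
Lemma~\ref{lemrough}, the interval $(i,i+LK]$ contains a set $A$ of $L$ levels
satisfying (\ref{rough}). Apply Lemma~\ref{lemgain} to $A$ and
$A'=\{m-i+1,\ldots,m-i+L\}$. Together with (\ref{mixlow}), it provides a term of
(\ref{lowsum}), with $j\in(i,i+LK]$, which is at least
$$
c\,N^{-1}\,4^{-i/d}\,4^{-(m-i)|S|}.
$$
If $d\geq2$, we take $m-i$ equal to a large constant and obtain $cN^{-1-2/d}$.
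If $d=1$, then $|S|=1$ and the term is at least $cN^{-3}$ for every admissible
$i$. The multiples of $LK$ in $[0,m/4]$ give at least $cm$ distinct terms.
\cqfd

\section{Time uniform estimates}\label{secunif}

We now assume (H3). No constant in this section depends on $p$ or $n$.

\subsection{Contraction of the semigroup}

Put $\overline Q_{p,n}=Q_{p,n}/\inf(Q_{p,n}1)$. The next lemma is the classical
mixing estimate of~\cite{fk,dmgui}, followed by one smoothing step.

\begin{lem}\label{lemmix}
We have $1\leq\overline Q_{p,n}1\leq\epsilon^{-3}$ and
$\|\overline Q_{p,n}1\|_\Ca\leq C$. For $\|f\|_\Ca\leq1$ and any probability
measure $\nu$,
$$
\big\|\overline Q_{p,n}\big(f-\Phi_{p,n}(\nu)(f)\big)\big\|_\Ca
\leq C(1-\epsilon^2)^{n-p}.
$$
\end{lem}

\proof
The case $p=n$ is clear, so let $p<n$. The first bound follows from those on
$G_p$ and $\pi_{p+1}$. The operator $\Pi_{p,n}f=Q_{p,n}f/Q_{p,n}1$ is the product,
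over $p<i\leq n$, of the Markov kernels proportional to $M_i(x,dy)Q_{i,n}1(y)$.
Each kernel dominates $\epsilon^2$ times a probability measure independent of
$x$. Thus $\osc(\Pi_{p,n}f)\leq(1-\epsilon^2)^{n-p}\osc(f)$.

Differentiating $G_p(x)\pi_{p+1}(x,y)$ in $x$ gives, for bounded $\phi$,
$$
\|\overline Q_{p,n}\phi\|_\Ca
\leq C\,\frac{\sup|Q_{p+1,n}\phi|}{\inf Q_{p,n}1}
\leq C\epsilon^{-4}\sup|\Pi_{p+1,n}\phi| .
$$
We take $\phi=1$, and then $\phi=f-\Phi_{p,n}(\nu)(f)$. In the second case the
last supremum is at most $\osc(\Pi_{p+1,n}f)$, because $\Phi_{p,n}(\nu)(f)$ is an
average of $\Pi_{p+1,n}f$.
\cqfd

\subsection{Sub-Gaussian local errors}

\begin{prop}\label{propsub}
If $d\geq3$, then for every $\theta\geq2$ and every $\Fa_{p-1}$-measurable
$f\in\Ca$,
$$
\EE\big(|V^N_p(f)|^\theta\,\big|\,\Fa_{p-1}\big)^{1/\theta}
\leq C\|f\|_\Ca\sqrt{\theta\rho_N},
$$
where $C$ does not depend on $\theta$.
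\end{prop}

\proof
We condition on $\Fa_{p-1}$ and assume $\|f\|_\Ca=1$. Let $F$ be as in
(\ref{VI}). By Lemma~\ref{lemsmooth} and the continuity of $g$, the series
$\sum_k\Delta^v_kF$ converges uniformly to $F$. The terms with $|k|>m-t$
contribute at most $Cm^{r-1}/N\leq C\sqrt{\rho_N}$ to $|I_N(F)|$.

Let $|k|\leq m-t$ and $j=m-t-|k|$. The net integrates $P^u_j\Delta^v_kF$ exactly.
Hence
$$
I_N(\Delta^v_kF)=\sum_{|J|=2^{-j}}Y_J,\qquad
Y_J=\frac1N\sum_{i:\,u^i\in J}(I-P^u_j)\Delta^v_kF(u^i,v^i).
$$
Condition further on the scrambling of $v$ and of the first $j$ digits of $u$.
Distinct intervals $J$ use disjoint families of the remaining bits, and each
$u^i$ is uniform on its interval. The variables $Y_J$ are therefore independent
and centered. Each $J$ contains $N2^{-j}$ points, so Lemma~\ref{lemsmooth} gives
$$
|Y_J|\leq C2^{-j-|k|}\diam X_p(J)\leq CN^{-1}\diam X_p(J).
$$
By Lemma~\ref{lemosc}(a), the squares of these bounds sum to at most
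$$
CN^{-2}\,2^{j(1-2/d)}\leq C\rho_N\,2^{-|k|(1-2/d)}.
$$
Hoeffding's inequality bounds the $\LL_\theta$ norm of $I_N(\Delta^v_kF)$ by
$C\sqrt{\theta\rho_N}\,2^{-|k|(1/2-1/d)}$. This is summable over $k\in\NN^r$ when
$d\geq3$.
\cqfd

\subsection{Proof of Theorem \ref{thunif}}

Define the functions
$$
f_p=\overline Q_{p,n}\big(f-\Phi_{p,n}(\nu^N_p)(f)\big),\qquad
w_p=\overline Q_{p,n}1\geq1 .
$$
The first one is $\Fa_{p-1}$-measurable and satisfies $\nu^N_p(f_p)=0$. The
semigroup decomposition reads
\begin{equation}\label{tele}
[\eta^N_n-\eta_n](f)
=\sum_{p=0}^n\big[\Phi_{p,n}(\eta^N_p)-\Phi_{p,n}(\nu^N_p)\big](f)
=\sum_{p=0}^n\frac{V^N_p(f_p)}{\eta^N_p(w_p)} .
\end{equation}
By Proposition~\ref{proploc} and Lemma~\ref{lemmix}, the $p$-th term has $\LL_2$
norm at most $C(1-\epsilon^2)^{n-p}\sqrt{\rho_N}$. This gives the first bound in
(\ref{unif1}). If $d\geq3$, Proposition~\ref{propsub} shows in the same way that
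the $\LL_\theta$ norm of (\ref{tele}) is at most $C\sqrt{\theta\rho_N}$ for all
$\theta\geq2$. Markov's inequality, with $\theta$ proportional to $y^2$, then
gives (\ref{unif3}).

For the bias, we split each term into its first order part and a quadratic
remainder:
$$
\frac{V^N_p(f_p)}{\eta^N_p(w_p)}=\frac{V^N_p(f_p)}{\nu^N_p(w_p)}
-\frac{V^N_p(f_p)\,V^N_p(w_p)}{\nu^N_p(w_p)\,\eta^N_p(w_p)} .
$$
The first part is centered. By the Cauchy-Schwarz inequality, the remainder has
$\LL_1$ norm at most $C(1-\epsilon^2)^{n-p}\rho_N$. Summing over $p$ completes
the proof of (\ref{unif1}).

Finally, consider the martingale $Z_p=\gamma^N_p(Q_{p,n}1)/\gamma_n(1)$, with
$Z_{-1}=Z_{-2}=1$. It satisfies
$$
Z_p=Z_{p-1}\big(1+V^N_p(w_p)/\nu^N_p(w_p)\big)\leq\epsilon^{-3}Z_{p-1}.
$$
By Proposition~\ref{proploc},
$$
\EE(Z_p^2)-\EE(Z_{p-1}^2)\leq C\,\EE(Z_{p-2}^2R_p)
\leq C\rho_N\,\EE(Z_{p-2}^2)\leq C\rho_N\,\EE(Z_{p-1}^2).
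$$
Since $Z_{n-1}=\gamma^N_n(1)/\gamma_n(1)$ has mean one, (\ref{unif2}) follows.
\cqfd

\section{Non-Gaussian fluctuations}\label{secng}

This section proves Theorem~\ref{thng}. The mechanism is the following. The
first few digits of the noise are scrambled by finitely many bits, shared by the
whole population. These bits decide whether neighboring ancestors receive similar
or opposite perturbations, and their effect on the variance does not average out.

\subsection{The model}

Take $G_n=1$ and $\Gamma_0(v)=v$. Let $Y(u)$ be the first coordinate of $X_1(u)$.
Apply Lemma~\ref{lemrough} with $p=1$ and $H(x)=x_1$; it only involves generation
$0$. By the pigeonhole principle, there are arbitrarily large integers $b$ such
that
\begin{equation}\label{goodb}
\EE\big(\|\Delta_{m-b+1}Y\|^2\big)\geq c_1\,4^{(b-m)/d}
\end{equation}
for infinitely many $m$, with $c_1>0$ independent of $b$. We fix such a $b$, to be
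chosen large below, and let $m$ tend to infinity along these values.

Put $s(v_1)=\sin(2^b\pi v_1)$ and $a=1/(2^{b+1}\pi)$. For $n\geq1$, set
$$
\Gamma_n(x,v)=\big(v_1+a\,x_1\,s(v_1),\,v_2,\ldots,v_d\big),\qquad f(x)=x_1 .
$$
As a function of $v_1$, the first component fixes $0$ and $1$ and has derivative
in $[1/2,3/2]$. The model is therefore regular and satisfies (H3). Since
$\int s=0$,
$$
[\eta^N_1-\eta_1](f)=I_N(v_1)+a\,I_N(Y\otimes s).
$$
The coordinate $v_1$ is stratified, so $\EE(I_N(v_1)^2)=N^{-3}/12=o(\rho_N)$.

We have $\Delta_ls=0$ for $l<b$, and $\|\Delta_ls\|\leq C2^{b-l}$ by (\ref{tent}).
Lemmas~\ref{lemowen} and~\ref{lemosc}(a) give
\begin{equation}\label{sig}
\EE\big(I_N(Y\otimes s)^2\big)\leq\frac CN\sum_{l\geq b}4^{b-l}\,4^{(l-m)/d}
\leq\sigma_N^2:=\frac{C_1}N\,4^{(b-m)/d},
\end{equation}
where $C_1$ does not depend on $b$. Note that $\sigma_N^2$ is a constant multiple
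of $\rho_N$.

Let $j=\lceil9m/10\rceil$. For $P_jY\otimes s$, only the terms $l>m-t-j$ of the
series in (\ref{sig}) are present, and their sum is $o(\sigma_N^2)$. It thus
suffices to find the limit law of
$$
W_N=\sigma_N^{-1}\,I_N\big((Y-P_jY)\otimes s\big).
$$
By Lemma~\ref{lemowen} and (\ref{sig}), we have $\EE(W_N^2)\leq1$.

\subsection{Conditional normality}

Let $\Ga$ be generated by $\Fa_0$ and by the bits which scramble, at time $1$,
all of $v$ and the first $j$ digits of $u$. Put $\Lambda_N=\EE(W_N^2\,|\,\Ga)$.
As in the proof of Proposition~\ref{propsub}, given $\Ga$, the variable $W_N$ is
a sum of independent centered terms indexed by the intervals $J$ of length
$2^{-j}$. They are bounded by $\sigma_N^{-1}2^{-j}\diam X_1(J)$.

Generation $0$ is a net with equal weights. So, if $dl\leq m-t$, the map $X_1$
sends each dyadic interval of length $2^{-dl}$ into a dyadic cube of side
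$2^{-l}$. It follows that $\diam X_1(J)\leq C2^{-j/d}$. The terms are therefore
bounded by $\delta_N=C\sigma_N^{-1}2^{-j(1+1/d)}$, which tends to zero. Expanding
their characteristic functions gives, for fixed $y\in\RR$,
$$
\big|\EE(e^{iyW_N}\,|\,\Ga)-e^{-y^2\Lambda_N/2}\big|\leq C_y\,\delta_N\Lambda_N .
$$
Since $\EE(\Lambda_N)\leq1$, a subsequence of $\Lambda_N$ converges in law to some
$\Lambda_\infty$ with $\EE(\Lambda_\infty)\leq1$. Along this subsequence, $W_N$
converges in law to $\sqrt{\Lambda_\infty}\,Z$, with $Z$ an independent standard
normal variable.

\subsection{The limiting variance is random}

Let $x_1,x_2,\ldots$ and $y_1,y_2,\ldots$ now denote the unscrambled digits of
$u$ and $v_1$, viewed as linear forms modulo $2$. By the $(0,m,2)$-net property,
both families
$$
(x_1,\ldots,x_{m-b+1},y_1,\ldots,y_{b-1})\qquad\text{and}\qquad
(x_1,\ldots,x_{m-b},y_1,\ldots,y_b)
$$
are bases. Hence there are linear forms $\ell,\ell'$ such that
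$$
y_b=\ell(y_1,\ldots,y_{b-1})+\ell'(x_1,\ldots,x_{m-b})+x_{m-b+1}.
$$
Let $\Omega_N\in\Ga$ be the event that the bits scrambling $v_1$ at time $1$
satisfy $e_w=\ell(w)$ for every word $w$ of length $b-1$. It is independent of
$\Fa_0$ and has probability $2^{-2^{b-1}}$.

On $\Omega_N$, the $b$-th scrambled digit of $v_1$ equals
$\ell'(x_1,\ldots,x_{m-b})+x_{m-b+1}$, and this digit determines the sign of
$s(v_1)$. For each dyadic interval $J'$ of length $2^{b-m}$, the numbers
$h_{J'}(u^i)s(v^i_1)$ with $u^i\in J'$ therefore have a common sign. Here $v_1^i$
is the first coordinate of $v^i$. Thus, on $\Omega_N$,
\begin{equation}\label{aligned}
\Big|\sum_ih_{J'}(u^i)\,s(v^i_1)\Big|=\sum_{i:\,u^i\in J'}|s(v^i_1)| .
\end{equation}
Let $J\supset J'$ have length $2^{-j}$. Given $\Ga$, the mean of the right side is
$2^b$ times the average of $|s(v^i_1)|$ over the $2^{m-j}$ points with $u^i\in J$.
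These points have one value of $v_1$ in each dyadic interval of length $2^{j-m}$.
Their average thus tends to $2/\pi$, uniformly in $J$. For large $m$, the
conditional mean of (\ref{aligned}) is at least $2^{b-1}$.

Write $\Delta_{m-b+1}Y=\sum_{J'}c_{J'}h_{J'}$. The flips used in Appendix A
preserve $\Ga$ when they act on intervals of $u$ of length at most $2^{-j}$. So
the contributions to $W_N$ of distinct Haar functions of $u$ are orthogonal given
$\Ga$. Keeping only one level, we obtain on $\Omega_N$
$$
\sigma_N^2\Lambda_N\geq\frac{4^{b-1}}{N^2}\sum_{J'}c_{J'}^2
=\frac{2^{b-2}}N\,\|\Delta_{m-b+1}Y\|^2 .
$$
By Lemma~\ref{lemosc}(a), the last squared norm is always at most $C4^{(b-m)/d}$.
By (\ref{goodb}), it exceeds $(c_1/2)4^{(b-m)/d}$ on an event of $\Fa_0$ of
probability at least $c_1/(2C)$. On the intersection of this event with
$\Omega_N$, we have $\Lambda_N\geq2^{b-3}c_1/C_1$.

Choose $b$ so that this number is at least $2$. Then
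$\PP(\Lambda_\infty\geq2)>0$ while $\EE(\Lambda_\infty)\leq1$, so $\Lambda_\infty$
is not constant. This proves the first assertion of Theorem~\ref{thng}, with
$\Lambda$ a constant multiple of $\Lambda_\infty$. By uniqueness of Laplace
transforms, $\EE(e^{-y^2\Lambda/2})$ is not the characteristic function of a
normal law or of a point mass. The convergence of types theorem gives the last
assertion.
\cqfd

\section{Appendix A.}

\subsection{Proof of Lemma \ref{lemowen}}

For a dyadic interval $J$, let the flip of $J$ be the map which exchanges its two
halves by translation. Applying it to one coordinate of all the scrambled points
amounts to changing one scrambling bit, whose index is determined by the bits of
the earlier digits. The law of the scrambled net is therefore invariant under
flips.

Two distinct functions $h_B,h_{B'}$ have different factors in some coordinate.
After exchanging their roles if necessary, the first factor is some $h_J$, and
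the second one is either $1$, or $h_{J'}$ with $J'\neq J$ and $|J'|\geq|J|$. The
flip of $J$ changes the sign of $h_B$ and leaves $h_{B'}$ unchanged. Hence
$\EE(I_N(h_B)I_N(h_{B'}))=0$.

Compositions of flips exchange any two functions $h_B$ of the same level, up to
sign. So $\EE(I_N(h_B)^2)$ depends only on the level $k\neq0$. There are $1/|B|$
boxes of this level and $\|h_B\|^2=|B|$, whence
$\EE(I_N(h_B)^2)=\lambda_k\|h_B\|^2/N$. Each point is uniform, so $I_N$ is
continuous from $\LL_2$ to $\LL_2(\PP)$, and the formula follows.

If $|k|\leq m-t$, then $h_B$ is constant on the cells of a dyadic grid of cell
volume $2^{-|k|}\geq2^{t-m}$. It is integrated exactly, and $\lambda_k=0$.
Otherwise $|B|\leq2^{r+1-|k|}\leq2^{t+r-m}$, so $B$ contains a number
$n_B\leq\kappa$ of points. Then
$\lambda_k\leq N^{-1}\EE\sum_Bn_B^2\leq\kappa$.
\cqfd

\subsection{Proof of Lemma \ref{lemgain}}

Fix a realization of the scrambled net and one of its points $y$. The box of level
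$(\min A,(\min A')1_S)$ containing $y$ has volume at most $2^{-m}$. It therefore
contains at most $2^t$ points. It also contains the box $B_{j,l}$ of level
$(j,l1_S)$ around $y$, for every $(j,l)\in A\times A'$.

Suppose that $h_{B_{j,l}}$ takes opposite values at $y$ and at another point
$y'$. Then either the $u$ coordinates of $y$ and $y'$ first differ at digit $j$,
or one of their coordinates in $S$ first differs at digit $l$. As $y'$ varies,
this concerns at most $2^t\leq L/4$ values of $j$ and at most $r2^t=L/4$ values of
$l$. So, for at least half of the pairs $(j,l)$, the function $h_{B_{j,l}}$ has
the same sign at all the points of the net in $B_{j,l}$.

Such a box, with $n_B$ points, contributes $n_B^2\geq n_B$ to the sum defining
$\lambda_{(j,l1_S)}$. All other boxes contribute nonnegative amounts. Summing over
$y$, we find that the average of $\lambda_{(j,l1_S)}$ over $A\times A'$ is at
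least $1/2$.
\cqfd

\section{Appendix B.}

We prove Lemma~\ref{lemsmooth} by expressing Haar coefficients through mixed
derivatives, as in~\cite{owen2}. For an interval $J$, let $\tau_J$ be the
probability measure on $J$ with density $4|J|^{-2}\operatorname{dist}(w,\partial J)$.
By Fubini's theorem, the mean of a smooth function $\phi$ on the right half of
$J$, minus its mean on the left half, equals $(|J|/2)\,\tau_J(\phi')$. This holds
whenever $\tau_J(|\phi'|)<\infty$.

Let $k\neq0$ have support $S$, and let $\overline\phi_S$ be the integral of a
function $\phi(v)$ over the coordinates outside $S$. Applying the identity in each
coordinate of $S$, we get on every box $B=\prod_iJ_i$ of level $k$
\begin{equation}\label{tent}
\Delta_k\phi=(-1)^{|S|}\,h_B\,\Big(\prod_{i\in S}\frac{|J_i|}4\Big)
\int\partial_S\overline\phi_S\ d\bigotimes_{i\in S}\tau_{J_i},
\end{equation}
where $\partial_S$ differentiates once in each coordinate of $S$. If
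$\phi(v)=\tilde\phi(q(v))$, it follows that on $B$
\begin{equation}\label{tentbound}
|\Delta_k\phi|\leq\sup|\partial_S\tilde\phi|\ \prod_{i\in S}\beta(J_i),\qquad
\beta(J):=\frac1{|J|}\int_Jq'(w)\operatorname{dist}(w,\partial J)\,dw .
\end{equation}

In a compact model, $\beta(J)=|J|/4$, and the product in (\ref{tentbound}) is at
most $2^{-|k|}$. In a Gaussian model, the bound on Mills' ratio gives
$q'(w)\leq C/\min(w,1-w)$. So $\beta(J)\leq C/i$ when $J$ is the $i$-th interval
of its length counted from the nearer end of $[0,1]$. Summing over the intervals
of a given length, we get $\sum_J|J|\beta(J)^2\leq C|J|$. The product in
(\ref{tentbound}), as a function of $v$, then has $\LL_2$ norm at most
$C2^{-|k|/2}$.

We apply these bounds to $\tilde\phi=f(\Gamma_p(x,\cdot))$ and to
$\tilde\phi=f(\Gamma_p(x,\cdot))-f(\Gamma_p(x',\cdot))$. By (H1) and the chain
rule, $\sup|\partial_S\tilde\phi|$ is at most $C\|f\|_\Ca$ in the first case, and
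at most $C\|f\|_\Ca|x-x'|$ in the second. The same bounds hold for
$\sup|\tilde\phi|$, which covers $k=0$.
\cqfd

\end{document}
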